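\documentclass[10pt,twoside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oO}{\overline\Omega}
\newcommand{\co}{C(\overline\Omega)}
\newcommand{\Oab}{\mathcal{O}_{\alpha\beta}}
\newcommand{\ou}{\overline{u}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\lmin}{\lambda_{\mathrm{min}}}
\newcommand{\lmult}{\lambda_{\mathrm{mult}}}
\newcommand{\Hm}{H_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A sharp area condition for Robin problems]{A sharp area condition for semilinear Robin problems with sign-changing nonlinearities}
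\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin boundary conditions, Area condition, Multiplicity, Mean curvature}
\subjclass[2020]{35B09, 35B25, 35B40, 35J61}

\begin{abstract}
We determine the parameters $\lambda,\gamma>0$ for which the problem
\[
\begin{cases}
-\Delta u=\lambda f(u) & \text{in }\Omega,\\
\frac{\partial u}{\partial\nu}+\gamma u=0 & \text{on }\partial\Omega,
\end{cases}
\]
has a nonnegative solution with maximum between two zeros $0<\alpha<\beta$ of a locally Lipschitz function $f$ that is positive in $(\alpha,\beta)$. This happens exactly when $\gamma\le\Gamma(\lambda)$, for a certain function $\Gamma$, and there are two such solutions if $\gamma<\Gamma(\lambda)$ and $f(0)\ge0$. We compute the leading term of $\Gamma$ at zero and at infinity. When the Dirichlet area condition fails in a nondegenerate way, we also compute the second term at infinity, which is given by the maximal mean curvature of $\partial\Omega$.

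These results sharpen a theorem of Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio. We also show that the multiplicity stated in that theorem can fail if $f(0)<0$, and that solvability need not be monotone in $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the problem
\begin{equation}
\tag{$P_{\lambda,\gamma}$}\label{P}
\begin{cases}
-\Delta u=\lambda f(u) & \text{in }\Omega,\\
\frac{\partial u}{\partial\nu}+\gamma u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
posed for $\lambda,\gamma>0$ in a bounded $C^2$ domain $\Omega\subset\R^N$, $N\ge1$, with outer unit normal $\nu$. Our standing assumption is that, for some $0<\alpha<\beta$,
\begin{equation}\label{H}
f\colon\R\to\R\text{ is locally Lipschitz},\qquad f(\alpha)=f(\beta)=0,\qquad f>0\text{ in }(\alpha,\beta).
\end{equation}
The sign of $f$ in $[0,\alpha)$ is arbitrary. We ask for which pairs $(\lambda,\gamma)$ there is one solution, or more than one, in the set
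\[
\Oab=\{u\in\co: u\ge0,\ \alpha<\|u\|_{\co}<\beta\}.
\]

Under Dirichlet conditions, the answer depends on the area condition
\begin{equation}\label{area}
W(s):=\int_s^\beta f(t)\,\mathrm dt>0\quad\text{for all }s\in[0,\beta).
\end{equation}
It gives positive solutions in $\Oab$ for large $\lambda$ (\cite{Hess,CS}), and it is necessary for their existence (\cite{CS,DS}). Recent work on Dirichlet problems of this kind includes \cite{CMMM,MT}.

The Robin problem was taken up by Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio in \cite{CMM}, the work closest to ours. They discovered that \eqref{area} is not needed when $\gamma$ is fixed. Their main result, \cite[Theorem~1.1]{CMM}, states under \eqref{H} that $\Oab$ contains two solutions for all $\lambda$ above a threshold, that this threshold tends to $0$ with $\gamma$, and that the maximal solution in $[0,\beta]$ tends uniformly to $\beta$ as $\lambda\to\infty$. Let us write
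\begin{align*}
\lmin(\gamma)&:=\inf\{\lambda>0:\text{\eqref{P} has a solution in }\Oab\},\\
\lmult(\gamma)&:=\inf\{\Lambda>0:\text{\eqref{P} has at least two solutions in $\Oab$ for all }\lambda>\Lambda\}.
\end{align*}
By \cite[Theorem~1.2]{CMM}, $\lmin(\gamma)\to\infty$ as $\gamma\to\infty$ if \eqref{area} fails. No rate is given there for any of these limits, and whether $\lmin=\lmult$ is left open in \cite[Remark~4.2]{CMM}.

We show that the area condition has a Robin counterpart. Let
\[
s_0:=\inf\{s\in[0,\beta):W>0\text{ in }[s,\beta)\}\in[0,\alpha),
\]
so that \eqref{area} fails precisely when $W(s_0)=0$. The new condition reads
\begin{equation}\label{Rarea}
\lambda\int_s^\beta f(t)\,\mathrm dt>\frac{\gamma^2s^2}{2}\quad\text{for some }s\in(s_0,\beta).
\end{equation}
It is necessary in every domain and for every $\lambda$, and it is asymptotically sufficient. To state this, we introduce
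\[
\kappa_*:=\sup_{s_0<s<\beta}\frac{\sqrt{2W(s)}}{s}\in(0,\infty],\qquad
\mu_*:=\frac{|\Omega|}{|\partial\Omega|}\max_{\alpha\le s\le\beta}\frac{f(s)}{s}.
\]
Then \eqref{Rarea} means that $\gamma<\kappa_*\sqrt\lambda$. When $f(0)\ge0$, the number $\kappa_*$ is finite if and only if \eqref{area} fails, since $W(0)=0$ then gives $W(s)\le Cs^2$.

\begin{theorem}\label{th:main}
Assume \eqref{H}. There is a function $\Gamma\colon(0,\infty)\to(0,\infty]$ with the following properties.
\begin{enumerate}[i)]
\item Problem \eqref{P} has a solution in $\Oab$ if and only if $\gamma\le\Gamma(\lambda)$. In that case, one of these solutions, $\ou$, is maximal in $[0,\beta]$. If $f(0)\ge0$ and $\gamma<\Gamma(\lambda)$, there is a second solution $\tu\in\Oab$, with $0<\tu<\ou$ in $\oO$.
\item $\Gamma(\lambda)/\sqrt\lambda\to\kappa_*$ as $\lambda\to\infty$. If $\kappa_*<\infty$, then $\Gamma(\lambda)<\kappa_*\sqrt\lambda$ for every $\lambda>0$. If \eqref{area} holds, then $\Gamma(\lambda)=\infty$ for all large $\lambda$.
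\item $\Gamma(\lambda)/\lambda\to\mu_*$ as $\lambda\to0$.
\end{enumerate}
\end{theorem}

The constant $\kappa_*$ depends neither on $\Omega$ nor on $N$. The geometry appears in the next term, which we compute when $s_0$ is a positive simple zero of $W$, that is, when
\begin{equation}\label{simple}
s_0>0\quad\text{and}\quad f(s_0)<0.
\end{equation}
This covers, for instance, every $f$ that is negative in $(0,\alpha)$ and has $\int_0^\beta f<0$. Under \eqref{simple}, the supremum defining $\kappa_*$ is attained. We call $s_*\in(s_0,\beta)$ the largest maximiser, and we set
\[
c_*:=\frac1{\kappa_*s_*^2}\int_{s_*}^\beta\sqrt{2W(t)}\,\mathrm dt.
\]
Let $H$ be the sum of the principal curvatures of $\partial\Omega$, so that $H=N-1$ for the unit ball, and let $\Hm:=\max_{\partial\Omega}H$.

\begin{theorem}\label{th:curv}
Assume \eqref{H} and \eqref{simple}. Then
\[
\Gamma(\lambda)=\kappa_*\sqrt\lambda-c_*\Hm+o(1)\quad\text{as }\lambda\to\infty.
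\]
\end{theorem}

Neither the maximum at $s_*$ nor that of $H$ is required to be nondegenerate. The two theorems give the size of both thresholds.

\begin{corollary}\label{cor}
Assume \eqref{H} and $f(0)\ge0$, and let $\Lambda$ stand for either $\lmin$ or $\lmult$.
\begin{enumerate}[i)]
\item $\Lambda(\gamma)/\gamma\to1/\mu_*$ as $\gamma\to0$.
\item If \eqref{area} holds, then $\Lambda$ is bounded in $(0,\infty)$.
\item If \eqref{area} fails, then $\Lambda(\gamma)/\gamma^2\to\kappa_*^{-2}$ as $\gamma\to\infty$. Under \eqref{simple},
\[
\Lambda(\gamma)=\kappa_*^{-2}\big(\gamma^2+2c_*\Hm\gamma\big)+o(\gamma)\quad\text{as }\gamma\to\infty.
\]
\end{enumerate}
\end{corollary}

Parts ii) and iii) lie beyond the truncation used for multiplicity in \cite{CMM}. That method needs $\ou\ge\alpha$, which forces $\lambda>\gamma^2\alpha^2/(2W(\alpha))$ by Proposition~\ref{prop:nec} below. For $f(s)=s(s-\frac12)(1-s)$ this means $\lambda>8\gamma^2$, whereas $\lmult(\gamma)\sim2\gamma^2$.

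Next, we find the exact range in which the maximal solution converges to $\beta$, together with the rate.

\begin{theorem}\label{th:rate}
Assume \eqref{H}. Let $\lambda_n\to\infty$, let $\gamma_n\le\Gamma(\lambda_n)$ be positive numbers, and let $\ou_n$ be the corresponding maximal solutions. Then $\ou_n\to\beta$ in $\co$ if and only if $\gamma_n/\sqrt{\lambda_n}\to0$. If this holds and $\inf_n\gamma_n>0$, then
\[
W\Big(\min_{\oO}\ou_n\Big)=(1+o(1))\,\frac{\beta^2\gamma_n^2}{2\lambda_n}.
\]
\end{theorem}

For example, if $\gamma$ is fixed and $f(s)\sim c(\beta-s)^p$ as $s\to\beta^-$, then $\|\beta-\ou\|_{\co}^{p+1}\sim(p+1)\beta^2\gamma^2/(2c\lambda)$.

The last theorem explains why we assume $f(0)\ge0$ to obtain $\tu$, and why the exact threshold is expressed in $\gamma$ and not in $\lambda$.

\begin{theorem}\label{th:ex}
\leavevmode
\begin{enumerate}[i)]
\item For each $N\ge1$ there is $\alpha>0$ such that the following holds for $\beta=\alpha+2$ and $f(s)=\min\{s-\alpha,\beta-s\}$. For every $\Omega$ and every $\gamma>0$, there is a sequence $\lambda_k\to\infty$ such that $(P_{\lambda_k,\gamma})$ has exactly one solution in $\Oab$.
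\item Let $N\ge2$ and $\gamma>0$, and assume \eqref{H}, \eqref{simple} and $f(0)\ge0$. There are a smooth bounded domain $\Omega$ and $0<\lambda_1<\lambda_2$ such that $(P_{\lambda_1,\gamma})$ has a solution in $\Oab$ and $(P_{\lambda_2,\gamma})$ has none. In particular, $\lmin(\gamma)<\lmult(\gamma)$.
\end{enumerate}
\end{theorem}

Part ii) answers the question in \cite[Remark~4.2]{CMM} in the negative. Part i) shows that the multiplicity assertion of \cite[Theorem~1.1]{CMM} needs a hypothesis beyond \eqref{H}. The degree computation in \cite[Lemma~2.7]{CMM} does not exclude that solutions leave $\Oab$ through the constraint $u\ge0$. Such a loss of positivity for $f(0)<0$ is familiar from Dirichlet problems (\cite{CaSh}). The assertions of that theorem on the maximal solution are not affected.

Some of the ideas we use have a long history. On a half-line, \eqref{Rarea} comes from comparing the first integral of the equation with the boundary condition, as in Cahn's theory of wetting \cite{Cahn}. See also \cite{ABNV,BG} for Robin problems on intervals and half-spaces, and \cite{GMRS} for the scaling $\gamma\sim\sqrt\lambda$ in population dynamics. For nonlinearities that are positive in $(0,\beta)$, Sun and Zhang \cite{SZ} prove uniqueness for large $\lambda$, uniformly in $\gamma$, and find a mean curvature correction to the boundary layer. In their setting \eqref{area} holds, so no critical coefficient arises for large $\lambda$. The quantity $\Hm$ also governs the second term of the first eigenvalue for a large negative Robin parameter (\cite{PP}). Our tools are the sweeping principle of Serrin, applied to the Dirichlet problem in \cite{CS}, and the index argument behind Amann's three solutions theorem \cite{Am}. The main work lies in the construction of the barriers.

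The article is organised as follows. Section~\ref{sec:prelim} contains the two tools just mentioned. In Section~\ref{sec:aux} we build sub- and supersolutions from a first order equation. The results above are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Only the values of $f$ in $[0,\beta]$ matter. We therefore take $f$ bounded and globally Lipschitz, and we fix a number $M$ larger than its Lipschitz constant.

\begin{definition}
A \emph{subsolution} of \eqref{P} is a function $w\in H^1(\Omega)\cap\co$ such that
\[
\int_\Omega\nabla w\cdot\nabla\varphi+\gamma\int_{\partial\Omega}w\varphi\le\lambda\int_\Omega f(w)\varphi\quad\text{for all }0\le\varphi\in H^1(\Omega).
\]
It is a \emph{solution} if equality always holds.
\end{definition}

\begin{remark}\label{rem:reg}
By the $L^p$ theory for Neumann and Robin problems (\cite[Chapter~2]{Gr}), a solution $u$ belongs to $W^{2,p}(\Omega)$ for all $p\in(1,\infty)$, and
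\[
\|u\|_{W^{2,p}}\le C\big(\|\Delta u\|_{L^p}+\|u\|_{L^p}+\gamma\|u\|_{W^{1,p}}\big).
\]
In particular, $u\in C^1(\oO)\cap C^2(\Omega)$. By interpolation, the solutions with values in $[0,\beta]$ form a precompact subset of $C^1(\oO)$ as long as $\lambda$ and $\gamma$ stay bounded.
\end{remark}

\subsection{Ordered solutions}

For $w\in\co$, let $Kw$ be the solution $z$ of
\[
-\Delta z+\lambda Mz=\lambda(f(w)+Mw)\ \text{ in }\Omega,\qquad \partial_\nu z+\gamma z=0\ \text{ on }\partial\Omega.
\]
The operator $K$ is continuous and compact in $\co$, and its fixed points are the solutions of \eqref{P}. The weak maximum principle gives $w\le Kw$ for every subsolution $w$. The strong maximum principle and Hopf's lemma, both valid for $W^{2,p}$ functions with $p>N$, give $Kw_1<Kw_2$ in $\oO$ whenever $w_1\le w_2$ and $w_1\not\equiv w_2$. They also give
\begin{equation}\label{Kab}
K\alpha<\alpha\quad\text{and}\quad K\beta<\beta\quad\text{in }\oO.
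\end{equation}
In particular, no solution has maximum $\alpha$ or $\beta$.

\begin{lemma}\label{lem:order}
Let $w$ be a subsolution of \eqref{P} with $0\le w\le\beta$ and $\max w>\alpha$.
\begin{enumerate}[i)]
\item There is a maximal solution $\ou$ in $[0,\beta]$. It belongs to $\Oab$, and $\ou\ge w$.
\item If $w$ is not a solution and there is a subsolution $0\le w_0\le\alpha$, then there is a solution $\tu\in\Oab$ with $0<\tu<\ou$ in $\oO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $K^n\beta$ decreases and stays above $w$. By compactness, it converges to the largest fixed point below $\beta$. This proves i).

For ii) we follow \cite{Am}. The function $w_1:=Kw$ satisfies $w\le w_1<Kw_1<\beta$. The closed convex set $X:=\{u\in\co:w_0\le u\le\beta\}$ is invariant under $K$. Its subsets
\[
U_1:=\{u\in X:u<\alpha\text{ in }\oO\},\qquad U_2:=\{u\in X:u>w_1\text{ in }\oO\}
\]
are convex, relatively open and disjoint. They contain $K\alpha$ and $\beta$, respectively, and $K(\overline{U_i})\subset U_i$. A linear homotopy to a constant map shows that the fixed point index of $K$ relative to $X$ equals $1$ on each of $X$, $U_1$ and $U_2$. By additivity, there is a fixed point $\tu\in X\setminus(U_1\cup U_2)$.

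By \eqref{Kab}, $\tu\in\Oab$. Since $\ou\ge Kw_1>w_1$, we have $\tu\not\equiv\ou$. Also $\tu\not\equiv w_0$. Applying $K$ to $w_0\le\tu\le\ou$ makes both inequalities strict.
\end{proof}

\subsection{A sweeping principle}

We need the following local form of Serrin's principle.

\begin{lemma}\label{lem:sweep}
Let $u$ solve \eqref{P} and let $D\subset\oO$ be compact. Let $\tau\mapsto v_\tau\in C(D)$ be continuous on a connected metric space $J$. Assume that, for each $\tau\in J$:
\begin{enumerate}[a)]
\item every point of $D$ where $v_\tau=u$ has a neighbourhood $V$ in $\oO$, contained in $D$, in which $v_\tau$ is $C^{1,1}$ and
\[
-\Delta v_\tau\ge\lambda f(v_\tau)\ \text{ a.e. in }V,\qquad \partial_\nu v_\tau+\gamma v_\tau\ge0\ \text{ on }V\cap\partial\Omega;
\]
\item either $D\ne\oO$ or $v_\tau\not\equiv u$.
\end{enumerate}
If $u<v_\tau$ in $D$ for one $\tau\in J$, then the same is true for all $\tau\in J$.
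\end{lemma}

\begin{proof}
The set of those $\tau$ for which $u<v_\tau$ in $D$ is open. Let $\tau$ lie in its closure. Then $z:=v_\tau-u\ge0$, and near each of its zeros $z$ satisfies $-\Delta z+\lambda Mz\ge0$ in $\Omega$ and $\partial_\nu z+\gamma z\ge0$ on $\partial\Omega$. By the strong maximum principle and Hopf's lemma, the zero set of $z$ is open in $\oO$. It is also closed, and it is not all of $\oO$ by b). Hence it is empty, and we conclude because $J$ is connected.
\end{proof}

\section{An auxiliary one-dimensional problem}\label{sec:aux}

Let $0\le a<m\le\beta$, and let $q\in C^1([a,m])$ be positive in $(a,m)$. The \emph{profile} of $q$ is the increasing solution of
\[
\Psi'=\sqrt{2q(\Psi)}
\]
with range $(a,m)$, extended to $\R$ by the constants $a$ and $m$ if these are reached in finite time. It is unique up to translations. If its \emph{length} $T:=\int_a^m(2q)^{-1/2}$ is finite, we normalise it so that $\{a<\Psi<m\}=(0,T)$.

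We have $\Psi''=q'(\Psi)$ where $a<\Psi<m$. Moreover, $\Psi$ is $C^{1,1}$ across the junction with the constant $a$ if $q(a)=0$, and likewise for $m$. If $\phi$ is a $C^2$ function with $|\nabla\phi|=1$, then $v=\Psi(\sqrt\lambda\,\phi)$ satisfies, in $\{a<v<m\}$,
\begin{equation}\label{calc}
\nabla v=\sqrt{2\lambda q(v)}\,\nabla\phi,\qquad
\Delta v+\lambda f(v)=\lambda\big(q'(v)+f(v)\big)+\sqrt{2\lambda q(v)}\,\Delta\phi.
\end{equation}
If $q(a)=0$, then $\nabla v=0$ in $\{v=a\}$, and $\Delta v+\lambda f(v)=\lambda f(a)$ a.e. in that set. The same holds for $m$.

All our supersolutions have this form, with $a<\alpha$ and $m=\beta$, and they are compared with a solution $u\in\Oab$. Since $u<\beta$, condition a) of Lemma~\ref{lem:sweep} has to be checked only where $v<\beta$. Condition b) is automatic. Indeed, the boundary condition forces $u$ to attain its maximum inside $\Omega$, while $v$ has no critical value in $(\alpha,\beta)$.

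We begin with the necessity of \eqref{Rarea}.

\begin{proposition}\label{prop:nec}
Let $u\in\Oab$ solve \eqref{P}, and let $\sigma:=\max\{s_0,\min_{\oO}u\}$. Then $\gamma^2s^2<2\lambda W(s)$ for some $s\in(\sigma,\beta)$.
\end{proposition}

\begin{proof}
Suppose that $2\lambda W(s)\le\gamma^2s^2$ in $[\sigma,\beta]$. After a translation, $\min_{\oO}x_1=0$. Let $\Psi$ be the profile of $q=W$ on $[s_0,\beta]$, and set
\[
v_\tau(x):=\Psi(\sqrt\lambda\,x_1+\tau),\qquad \tau\in J:=\{\tau\in\R:\Psi(\tau)\ge\sigma\}.
\]
By \eqref{calc}, $v_\tau$ solves the equation where $s_0<v_\tau<\beta$, and there
\[
|\nabla v_\tau|=\sqrt{2\lambda W(v_\tau)}\le\gamma v_\tau.
\]
This gives $\partial_\nu v_\tau+\gamma v_\tau\ge0$, whatever the direction of $\nu$.

The value $s_0$ can be taken only if $\sigma=s_0$. In that case $W(s_0)=0$, by definition if $s_0>0$ and by our assumption if $s_0=0$. Hence $f(s_0)=-W'(s_0)\le0$, and condition a) holds at such points too.

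Since $u<v_\tau$ for large $\tau$, Lemma~\ref{lem:sweep} gives $u<v_\tau$ for all $\tau\in J$. If $\sigma>s_0$, we take $\Psi(\tau)=\sigma$ and find $\min u<\sigma$. If $\sigma=s_0$, we let $\tau\to-\infty$ and find $u\le s_0<\alpha$. Both conclusions are false.
\end{proof}

For the converse, let $d(x):=\operatorname{dist}(x,\partial\Omega)$ for $x\in\oO$. This function is $C^2$ near $\partial\Omega$, and $\Delta d=-H$ on $\partial\Omega$ (\cite[Section~14.6]{GT}). Given $h>\Hm$, we can thus fix a small $\delta>0$ such that $d$ is $C^2$ and $\Delta d\ge-h$ in $\{d\le\delta\}$. Note that $h>0$, because $\Omega$ is bounded. For $s\in[s_0,\beta)$ we put
\[
E_\lambda(s):=h\sqrt\lambda\int_s^\beta\sqrt{2W(t)}\,\mathrm dt+\frac{2(\beta-s)^2}{\delta^2}.
\]

\begin{proposition}\label{prop:suf}
Let $s\in[s_0,\beta)$ satisfy
\begin{equation}\label{suf}
\frac{\gamma^2s^2}2+E_\lambda(s)<\lambda W(s)\qquad\text{and, if }s\le\alpha,\qquad E_\lambda(s)<\lambda\min_{[s,\alpha]}W.
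\end{equation}
Then there are $m\in(\alpha,\beta)$ and a subsolution $w\in C^{1,1}(\oO)$ of \eqref{P}, not a solution, such that $s\le w\le m$ in $\oO$ and $w=m$ in $\{d\ge\delta\}$. In particular, the maximal solution $\ou\in\Oab$ exists and $\ou\ge s$.
\end{proposition}

\begin{proof}
Let $\omega:=2(\beta-s)/(\lambda\delta^2)$ and
\[
G(t):=W(t)-\frac h{\sqrt\lambda}\int_t^\beta\sqrt{2W}-\omega(\beta-t),\qquad t\in[s,\beta].
\]
Let $m$ be a minimum point of $G$. As $G(\beta)=0$ and $G'(\beta)=\omega>0$, we have $m<\beta$ and $G(m)<0$. As $G\ge W-E_\lambda(s)/\lambda$, assumption \eqref{suf} gives $m>\max\{s,\alpha\}$. For $t\in[s,m]$, define
\[
q(t):=G(t)-G(m)+\omega(m-t)=W(t)-W(m)-\frac h{\sqrt\lambda}\int_t^m\sqrt{2W}.
\]
Then $q(m)=0$ and $\omega(m-t)\le q(t)\le W(t)$. The profile $\Psi$ of $q$ therefore has length at most $\sqrt{2(m-s)/\omega}<\delta\sqrt\lambda$. It follows that $w:=\Psi(\sqrt\lambda\,d)$ belongs to $C^{1,1}(\oO)$ and equals $m$ in $\{d\ge\delta\}$.

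We have $f(m)>0$, and in $\{s<w<m\}$ formula \eqref{calc} gives
\[
\Delta w+\lambda f(w)\ge h\sqrt\lambda\Big(\sqrt{2W(w)}-\sqrt{2q(w)}\Big)\ge0.
\]
Finally, $\lambda q(s)\ge\lambda G(s)=\lambda W(s)-E_\lambda(s)>\gamma^2s^2/2$. Hence $\partial_\nu w+\gamma w=-\sqrt{2\lambda q(s)}+\gamma s<0$ on $\partial\Omega$. The last assertion follows from Lemma~\ref{lem:order}.
\end{proof}

In the rest of this section we assume \eqref{simple}. We fix $0<b<s_0<b'<\alpha$ and $\eta_0>0$ such that
\begin{equation}\label{bb}
f\le-\eta_0\quad\text{in }[b,b'].
\end{equation}
The next barrier is of the type used in spreading problems (\cite{AW}).

\begin{lemma}\label{lem:rad}
There are $R>0$ and a profile $\Psi_0$ from $b$ to $\beta$, of finite length $T_0$, with the following property. For all $\lambda>0$, $y\in\R^N$ and $\tau\ge R$, the function $v(x)=\Psi_0(\sqrt\lambda\,|x-y|-\tau)$ is $C^{1,1}$ in $\{v<\beta\}$ and satisfies $-\Delta v\ge\lambda f(v)$ a.e. in that set.
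\end{lemma}

\begin{proof}
We know that $W'\ge\eta_0$ in $[b,s_0]$ and that $W\ge0>W(b)$ in $[s_0,\beta]$. For small $\eta>0$, the function $q_0(s):=W(s)-W(b)-\eta(s-b)$ is therefore positive in $(b,\beta]$, with a simple zero at $b$. Its profile $\Psi_0$ has finite length. In $\{b<v<\beta\}$ we have $\sqrt\lambda\,|x-y|\ge R$, so \eqref{calc} gives
\[
\Delta v+\lambda f(v)\le\lambda\Big(-\eta+\frac{N-1}R\max\sqrt{2q_0}\Big).
\]
This is negative if $R$ is large. Since $f(b)<0$, the lemma follows.
\end{proof}

We can now improve Proposition~\ref{prop:nec} by a curvature term. A curved front is pushed into $\Omega$ through a point of maximal mean curvature. It leaves behind a region where $u<b$, and Lemma~\ref{lem:rad} spreads this region over the whole domain.

\begin{proposition}\label{prop:curv}
Let $N\ge2$ and $0<\ell<c_*\Hm$. If $\lambda$ is large and $\gamma=\kappa_*\sqrt\lambda-\ell$, then \eqref{P} has no solution in $\Oab$.
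\end{proposition}

\begin{proof}
Write $\eps=\lambda^{-1/2}$ and suppose that $u\in\Oab$ is a solution. All the smallness conditions on $\eps$ below are independent of $u$.
\smallskip

\textbf{Step 1: the profile.} By the definition of $c_*$, we can choose $h'\in(0,\Hm)$, $s_1\in(s_*,\beta)$ and a continuous function $p\ge0$ with compact support in $(s_1,\beta)$, such that $p<\sqrt{2W}$ on its support and
\begin{equation}\label{choice}
\frac{h'I}{s_1^2}>\kappa_*\ell,\qquad\text{where }I:=\int_{s_1}^\beta p.
\end{equation}
Define
\[
q(s):=W(s)+\eps^{3/2}-\eps h'\int_s^\beta p,\qquad s\in[s_0,\beta].
\]
In $[s_0,s_1]$ we have $q=W-(\eps h'I-\eps^{3/2})$, and to the right of the support of $p$ we have $q\ge\eps^{3/2}$. Moreover, $q\to W$ in $C^1$ as $\eps\to0$, and $W'(s_0)>0$. Hence, for small $\eps$, there is $a\in(s_0,b')$, tending to $s_0$ with $\eps$, such that
\begin{equation}\label{q1}
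q(a)=0,\qquad q>0\ \text{ in }(a,\beta],\qquad \sqrt{2q}\ge p\ \text{ in }[a,\beta].
\end{equation}
Between $a$ and the right end of the support of $p$ we have $q(s)\ge c(s-a)$, with $c>0$ independent of $\eps$. The profile $\Psi$ of $q$ on $[a,\beta]$ thus has length $T=O(\eps^{-3/4})$.

We claim that, for small $\eps$,
\begin{equation}\label{q2}
\sqrt{2\lambda q(s)}\le\gamma s\quad\text{for all }s\in[a,\beta].
\end{equation}
This is the inequality $2q(s)/s^2\le(\kappa_*-\eps\ell)^2$. For $s\le s_1$ it follows from \eqref{choice}, because
\[
\frac{2q(s)}{s^2}\le\kappa_*^2-\frac{2(\eps h'I-\eps^{3/2})}{s_1^2}.
\]
For $s\ge s_1$ it holds because $s_*$ is the largest maximiser, so that $\max_{[s_1,\beta]}2W(s)/s^2<\kappa_*^2$.
\smallskip

\textbf{Step 2: $u<b'$ in a fixed ball.} Place the origin at a point where $H=\Hm$. In suitable axes, $\Omega$ is locally given by
\[
x_N>\frac12\sum_{i<N}k_ix_i^2+o(|x'|^2),\qquad \sum_{i<N}k_i=\Hm,
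\]
where $x'=(x_1,\dots,x_{N-1})$. Take $k_i'<k_i$ with $\sum k_i'>h'$. Let $\phi$ be the signed distance to the surface $x_N=\frac12\sum k_i'x_i^2$, positive above it. It is smooth near $0$, and $\Delta\phi(0)=-\sum k_i'$. Fix $r>0$ so small that $D:=\oO\cap\overline{B_r}$ is not all of $\oO$, that $\Delta\phi\le-h'$ in $D$, and that $\phi>0$ in $D\setminus\{0\}$. Let $2\tau_0>0$ be the minimum of $\phi$ on $\oO\cap\partial B_r$, and set
\[
v_\tau:=\Psi\big(\sqrt\lambda\,(\phi-\tau)\big),\qquad \tau\in[-\tau_0,\tau_0].
\]
For small $\eps$ we have $\eps T<\tau_0$. Then $v_{-\tau_0}\equiv\beta$ in $D$, and $v_\tau=\beta>u$ on $\oO\cap\partial B_r$ for every $\tau$. In $\{a<v_\tau<\beta\}$, formulas \eqref{calc} and \eqref{q1} give
\[
\Delta v_\tau+\lambda f(v_\tau)\le h'\sqrt\lambda\Big(p(v_\tau)-\sqrt{2q(v_\tau)}\Big)\le0.
\]
In addition, $f(a)<0$, and $|\nabla v_\tau|\le\gamma v_\tau$ in $\{v_\tau<\beta\}$ by \eqref{q2}. Lemma~\ref{lem:sweep} yields $u<v_{\tau_0}$ in $D$. Thus $u<a<b'$ in $\Omega\cap B_r\cap\{\phi<\tau_0\}$. This set is open, nonempty and independent of $\lambda$, so it contains a fixed ball $B_{2\rho}(x_0)$.
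\smallskip

\textbf{Step 3: $u<b$ in $B_\rho(x_0)$.} Let $y\in B_\rho(x_0)$. The function $z:=u-b-(b'-b)|x-y|^2/\rho^2$ is negative on $\partial B_\rho(y)$. At a nonnegative maximum of $z$ in $B_\rho(y)$ we would have $u\in[b,b']$. Then \eqref{bb} would give
\[
0\ge\Delta z\ge\lambda\eta_0-2N(b'-b)/\rho^2,
\]
which is false for large $\lambda$. Hence $z(y)<0$, that is, $u(y)<b$.
\smallskip

\textbf{Step 4: $u<b$ in $\oO$.} For $y\in\oO$, let $v_y(x):=\Psi_0(\sqrt\lambda\,|x-y|-R)$. This function equals $\beta$ when $|x-y|\ge\eps(R+T_0)$. By Step~3, $u<v_{x_0}$ in $\oO$ for small $\eps$.

The uniform exterior ball condition provides $C>0$ such that $(x-y)\cdot\nu(x)\ge-C|x-y|^2$ for all $x\in\partial\Omega$ and $y\in\oO$. At the boundary points where $v_y<\beta$, we deduce that
\[
\partial_\nu v_y+\gamma v_y\ge-C(R+T_0)\|\Psi_0'\|_{L^\infty}+\gamma b,
\]
which is positive for large $\lambda$. By Lemmas~\ref{lem:rad} and~\ref{lem:sweep}, with $D=J=\oO$, we obtain $u(y)<v_y(y)=b<\alpha$ for every $y\in\oO$. This contradicts $u\in\Oab$.
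\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Gamma(\lambda)$ be the supremum of those $\gamma>0$ for which \eqref{P} has a solution in $\Oab$. We first show that such $\gamma$ exist. Let $s\in(\alpha,\beta)$ maximise $f(s)/s$, and take $0<\mu<\mu'<\mu_*$. By the definition of $\mu_*$, the Neumann problem
\[
-\Delta\psi=\frac{\mu'}{\mu_*}f(s)\ \text{ in }\Omega,\qquad \partial_\nu\psi=-\mu's\ \text{ on }\partial\Omega
\]
satisfies the compatibility condition, so it has a solution $\psi\in C^1(\oO)$. There is $t_0>0$ such that, for $0<t\le t_0$, the function $w:=s+t\psi$ takes values in $(\alpha,\beta)$ and satisfies $f(w)\ge\mu'f(s)/\mu_*$ and $\mu w\le\mu's$. It is then a subsolution of $(P_{\lambda,\mu t})$ for every $\lambda\ge t$. By Lemma~\ref{lem:order},
\begin{equation}\label{low}
\Gamma(\lambda)\ge\mu\min\{\lambda,t_0\}\quad\text{for all }\lambda>0.
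\end{equation}

i) If $\gamma<\Gamma(\lambda)$, there is a solution $w\in\Oab$ of $(P_{\lambda,\gamma'})$ for some $\gamma'>\gamma$. It is a subsolution of \eqref{P}, and Lemma~\ref{lem:order}~i) gives $\ou$. If $f(0)\ge0$, then $w_0=0$ is a subsolution for all values of the parameters. Hence $w>0$ in $\oO$, so $w$ does not solve \eqref{P}, and Lemma~\ref{lem:order}~ii) gives $\tu$.

If $\Gamma(\lambda)<\infty$, we let $\gamma\uparrow\Gamma(\lambda)$ and use Remark~\ref{rem:reg}. We obtain a nonnegative solution for $\gamma=\Gamma(\lambda)$ with maximum in $[\alpha,\beta]$. It lies in $\Oab$ by \eqref{Kab}, and Lemma~\ref{lem:order}~i) applies again.

ii) Let $0<\kappa<\kappa_*$ and choose $s\in(s_0,\beta)$ with $\kappa^2s^2<2W(s)$. Since $E_\lambda(s)=O(\sqrt\lambda)$, condition \eqref{suf} holds for $\gamma=\kappa\sqrt\lambda$ and large $\lambda$. Hence $\liminf_{\lambda\to\infty}\Gamma(\lambda)/\sqrt\lambda\ge\kappa_*$.

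If $\kappa_*<\infty$, Proposition~\ref{prop:nec} excludes solutions in $\Oab$ for $\gamma\ge\kappa_*\sqrt\lambda$. By i), $\Gamma(\lambda)<\kappa_*\sqrt\lambda$. If \eqref{area} holds, we take $s=0$ in \eqref{suf}, which then holds for large $\lambda$ independently of $\gamma$.

iii) By \eqref{low}, $\liminf_{\lambda\to0}\Gamma(\lambda)/\lambda\ge\mu_*$. Conversely, suppose that $\Gamma(\lambda_n)\ge\mu\lambda_n$ for some $\mu>0$ and some $\lambda_n\to0$. Let $u_n\in\Oab$ solve $(P_{\lambda_n,\mu\lambda_n})$. By Remark~\ref{rem:reg}, a subsequence converges in $C^1(\oO)$ to a harmonic function with zero normal derivative, that is, to a constant $\sigma\in[\alpha,\beta]$. Integrating the equation, we get $\mu\int_{\partial\Omega}u_n=\int_\Omega f(u_n)$. In the limit, $\mu\sigma|\partial\Omega|=f(\sigma)|\Omega|$, and so $\mu\le\mu_*$.
\end{proof}

\begin{remark}
Suppose that $f(0)<0$ but that $f$ is positive somewhere in $(0,\alpha)$. Then \eqref{H} also holds for a pair $0<\alpha'<\beta'\le\alpha$. Proposition~\ref{prop:suf}, applied to both pairs, provides the functions $w_0$ and $w$ of Lemma~\ref{lem:order}. Hence there is $c>0$ such that $\Oab$ contains two solutions whenever $\lambda$ is large and $\gamma\le c\sqrt\lambda$. The situation of Theorem~\ref{th:ex}~i) can therefore occur only if $f(0)<0$ and $f\le0$ in $[0,\alpha]$.
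\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:curv}]
Let $h>\Hm$ and take $s=s_*$ in Proposition~\ref{prop:suf}. The second condition in \eqref{suf} holds for large $\lambda$. The first one reads
\[
\gamma^2<\kappa_*^2\lambda-2\kappa_*c_*h\sqrt\lambda-\frac{4(\beta-s_*)^2}{\delta^2s_*^2}.
\]
Therefore $\Gamma(\lambda)\ge\kappa_*\sqrt\lambda-c_*h+o(1)$, and we let $h\downarrow\Hm$.

If $N=1$, then $\Hm=0$ and the upper bound is contained in Theorem~\ref{th:main}~ii). If $N\ge2$, then $\Hm>0$. For each $\ell\in(0,c_*\Hm)$, Proposition~\ref{prop:curv} and Theorem~\ref{th:main}~i) give $\Gamma(\lambda)<\kappa_*\sqrt\lambda-\ell$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{th:main}~i),
\[
\inf\{\lambda:\Gamma(\lambda)\ge\gamma\}=\lmin(\gamma)\le\lmult(\gamma)\le\sup\{\lambda:\Gamma(\lambda)\le\gamma\}.
\]
Given $\mu\in(0,\mu_*)$, estimate \eqref{low} bounds the last term by $\gamma/\mu$ as soon as $\gamma<\mu t_0$. In particular, $\lmin(\gamma)\to0$ as $\gamma\to0$, and Theorem~\ref{th:main}~iii) gives $\gamma\le(\mu_*+o(1))\lmin(\gamma)$. This proves i).

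Part ii) and the limit in iii) follow from Theorem~\ref{th:main}~ii), which also shows that $\Gamma(\lambda)<\gamma$ when $\kappa_*\sqrt\lambda\le\gamma$. Finally, assume \eqref{simple} and fix $\eta>0$. For large $\gamma$, this last fact and Theorem~\ref{th:curv} give
\[
\Gamma(\lambda)<\gamma\ \text{ if }\kappa_*\sqrt\lambda\le\gamma+c_*\Hm-\eta,\qquad
\Gamma(\lambda)>\gamma\ \text{ if }\kappa_*\sqrt\lambda\ge\gamma+c_*\Hm+\eta.
\]
Hence $\kappa_*\sqrt{\Lambda(\gamma)}=\gamma+c_*\Hm+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Let $m_n:=\min_{\oO}\ou_n$. If $\gamma_n^2/\lambda_n\to0$, every fixed $s\in(\alpha,\beta)$ satisfies \eqref{suf} for large $n$, so $m_n\to\beta$. Conversely, let $m_n\to\beta$. As $W(s)/s^2$ decreases in $[\alpha,\beta]$, Proposition~\ref{prop:nec} gives
\begin{equation}\label{mn}
\gamma_n^2m_n^2<2\lambda_nW(m_n)\quad\text{for large }n,
\end{equation}
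and thus $\gamma_n^2/\lambda_n\to0$.

Assume also that $\inf_n\gamma_n>0$, and fix $\eta>0$. For large $n$, define $t_n\in(\alpha,\beta)$ by $2\lambda_nW(t_n)=(1+\eta)\beta^2\gamma_n^2$. Then $t_n\to\beta$ and, since $W$ decreases in $[\alpha,\beta]$,
\[
E_{\lambda_n}(t_n)\le h(\beta-t_n)\sqrt{1+\eta}\,\beta\gamma_n+2\delta^{-2}(\beta-t_n)^2=o(\gamma_n^2).
\]
So $t_n$ satisfies \eqref{suf} for large $n$. Hence $m_n\ge t_n$ and $2\lambda_nW(m_n)\le(1+\eta)\beta^2\gamma_n^2$. Together with \eqref{mn}, this gives the rate.
\end{proof}

In the first example, $f$ is affine on each side of its maximum point. We show that a nonnegative solution must stay on one side when $\lambda$ is large, and then we take $\lambda$ at resonance.

\begin{proof}[Proof of Theorem~\ref{th:ex}~i)]
Let $g(t):=\min\{t,2-t\}$, so that $f(s)=g(s-\alpha)$.
\smallskip

\textbf{Step 1: choice of $\alpha$.} We claim that, for some $\alpha>0$, there is no $v\in C^2(\R^N)$ with
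\begin{equation}\label{entire}
-\Delta v=g(v),\qquad -\alpha\le v\le2,\qquad v(0)=1.
\end{equation}
Otherwise, letting $\alpha\to0$ and using interior estimates, we find such a function with $0\le v\le2$. It is superharmonic, hence positive. Let $B$ be the ball centred at $0$ whose first Dirichlet eigenvalue is $1/2$, and let $\varphi$ be its first eigenfunction, with $\varphi(0)=\max\varphi=1$. The quotient $v/\varphi$ attains its minimum $t\in(0,1]$ at a point of $B$. There $v=t\varphi\le1$, so $-\Delta(v-t\varphi)=v/2>0$. This is impossible at a minimum point of $v-t\varphi$.
\smallskip

\textbf{Step 2: a dichotomy.} Fix this $\alpha$, and any $\Omega$ and $\gamma$. We claim that, for large $\lambda$, no solution in $\Oab$ takes the value $\alpha+1$. Suppose that $u_n(x_n)=\alpha+1$ for solutions $u_n\in\Oab$ with $\lambda_n\to\infty$. The functions $v_n(x):=u_n(x_n+x/\sqrt{\lambda_n})-\alpha$ satisfy \eqref{entire} in the rescaled domains, with boundary condition
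\[
\partial_\nu v_n=-\gamma\lambda_n^{-1/2}(v_n+\alpha).
\]
By local $W^{2,p}$ estimates up to the boundary, a subsequence converges locally in $C^1$, after flattening the boundary, to a function satisfying \eqref{entire}. The limit is defined either in $\R^N$ or in a closed half-space containing $0$. In the second case its normal derivative vanishes, and we extend it to $\R^N$ by even reflection. Both cases contradict Step~1.
\smallskip

\textbf{Step 3: resonance.} Take an orthonormal basis of $L^2(\Omega)$ formed by eigenfunctions of $-\Delta$ with the condition $\partial_\nu\varphi+\gamma\varphi=0$. The constant $1$ does not satisfy this condition, so it is not a finite combination of them. Hence there are eigenvalues $\lambda_k\to\infty$ with eigenfunctions $\varphi_k$ such that $\int_\Omega\varphi_k\ne0$.

Let $k$ be large and let $u\in\Oab$ solve $(P_{\lambda_k,\gamma})$. If $u<\alpha+1$ in $\oO$, then $-\Delta u=\lambda_k(u-\alpha)$. Testing with $\varphi_k$ gives $\alpha\lambda_k\int_\Omega\varphi_k=0$, a contradiction. By Step~2, $u>\alpha+1$ in $\oO$. So $u$ is the unique solution of the linear Robin problem for $-\Delta u+\lambda_ku=\lambda_k\beta$. On the other hand, a solution in $\Oab$ does exist for large $k$, by Theorem~\ref{th:main}.
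\end{proof}

The second example is a ball with a small, finely perforated core. The core is too small to matter for $\lambda=\lambda_1$, but for $\lambda=\lambda_2$ it triggers the barrier of Lemma~\ref{lem:rad}.

\begin{proof}[Proof of Theorem~\ref{th:ex}~ii)]
\textbf{Step 1: existence for $\lambda_1$.} We apply Proposition~\ref{prop:suf} in the unit ball $B_1$, with $\delta\le1/2$, a fixed $s\in(\alpha,\beta)$ and a large $\lambda_1$. We get a subsolution $w$ that equals a constant $m\in(\alpha,\beta)$ in $B_{1/2}$.

Let $0\le\zeta\in C^\infty(\R^N\setminus\{0\})$ vanish outside $B_{1/4}$ and equal $\sqrt{\log(1/|x|)}$ near $0$. As $N\ge2$, we have $\Delta\zeta\le-\frac14|x|^{-2}\zeta^{-3}$ near $0$. Thus $\Delta\zeta+\lambda_1M\zeta$ is bounded above. For small $t>0$, it follows that
\[
\Delta(w-t\zeta)+\lambda_1f(w-t\zeta)\ge\lambda_1f(m)-t(\Delta\zeta+\lambda_1M\zeta)\ge0\quad\text{in }B_{1/2}\setminus\{0\}.
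\]
The function $(w-t\zeta)^+$ has maximum $m$, equals $w$ outside $B_{1/4}$, and vanishes near $\overline{B_\rho}$ for some $\rho\in(0,1/4)$. By Kato's inequality and $f(0)\ge0$, it is a subsolution of $(P_{\lambda_1,\gamma})$ in every smooth domain obtained by removing from $B_1$ a compact subset of $B_\rho$. By Lemma~\ref{lem:order}, there is a solution in $\Oab$ for each of these domains.
\smallskip

\textbf{Step 2: the domains.} Divide $\R^N$ into cubes of side $1/k$. For each cube $Q\subset B_\rho$, remove from $B_1$ the closed ball $B_Q$ of radius $1/(4k)$ concentric with $Q$. This defines a smooth domain $\Omega_k$. We write
\[
\mathcal E_k(z):=\int_{\Omega_k}|\nabla z|^2+\gamma\int_{\partial\Omega_k}z^2.
\]
As in \cite{CSJP}, each $z\in H^1(\Omega_k)$ has an extension $\hat z\in H^1(B_1)$ such that, in every perforated cube,
\[
\int_Q|\nabla\hat z|^2\le C\int_{Q\setminus B_Q}|\nabla z|^2,\qquad
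\int_Q\hat z^2\le\frac Ck\int_{\partial B_Q}z^2+\frac C{k^2}\int_Q|\nabla\hat z|^2,
\]
with $C=C(N)$. In the unit cube, the first bound is obtained by extending $z$ minus its mean, and the second is a Poincar\'e inequality. The general case follows by scaling. Summing over the cubes, we obtain the following fact:
\begin{equation}\label{hom}
\begin{gathered}
\text{if $\mathcal E_k(z_k)$ is bounded, then a subsequence of $\hat z_k$ converges, weakly in $H^1(B_1)$}\\
\text{and strongly in $L^2(B_1)$, to a function that vanishes in $B_\rho$.}
\end{gathered}
\end{equation}

\textbf{Step 3: nonexistence for $\lambda_2$.} Let $b$, $R$, $T_0$ and $\Psi_0$ be as in Lemma~\ref{lem:rad}, and fix $\lambda_2>\lambda_1$ with $\rho\sqrt{\lambda_2}>R+T_0$. Suppose that $(P_{\lambda_2,\gamma})$ has a solution $u_k\in\Oab$ in $\Omega_k$ for every $k$.

Testing with $u_k$ shows that $\mathcal E_k(u_k)$ is bounded. Let $u$ be a limit given by \eqref{hom}. In the annulus $B_1\setminus\overline{B_\rho}$ the convergence is locally uniform, by interior estimates, and $\Delta u$ is bounded. As $u$ has zero trace on $\partial B_\rho$, it vanishes continuously there. We can therefore fix $\rho'\in(\rho,1)$ so close to $\rho$ that $u<b$ on $\partial B_{\rho'}$ and that the first Dirichlet eigenvalue of $A:=B_{\rho'}\setminus\overline{B_\rho}$ exceeds $\lambda_2M$. Along the subsequence, $u_k<b$ on $\partial B_{\rho'}$ for large $k$.

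In $D:=\overline{B_1}\setminus B_{\rho'}$, consider
\[
v_\tau(x):=\Psi_0\big(\sqrt{\lambda_2}\,|x|-\tau\big),\qquad \tau\in\big[R,\sqrt{\lambda_2}\,\big].
\]
The first of these functions is identically $\beta$, and the last one is identically $b$. None of them meets $u_k$ on $\partial B_{\rho'}$, and all are radially nondecreasing, which gives the boundary inequality on $\partial B_1$. By Lemmas~\ref{lem:rad} and~\ref{lem:sweep}, $u_k<b<\alpha$ in $D$.

Let $z_k$ be the function $(u_k-\alpha)^+\not\equiv0$, normalised in $L^2(\Omega_k)$. It vanishes in $D$. Testing the equation with $z_k$ and using that $f(s)\le M(s-\alpha)$ for $s\ge\alpha$, we get $\mathcal E_k(z_k)\le\lambda_2M$. By \eqref{hom}, we obtain a limit $z\in H_0^1(A)$ with $\int_Az^2\ge1$ and $\int_A|\nabla z|^2\le\lambda_2M$. This contradicts the choice of $\rho'$. Hence some $\Omega_k$ has the required properties.
\end{proof}

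\end{document}
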